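\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}
  {\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\MAPF}{\textsc{Multiagent Path Finding}}
\newcommand{\dc}{\mathit{dc}}

\title{A Short Proof for Multiagent Path Finding\\
on Highly Centralized Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MAPF{} (MAPF), agents must travel through a graph to individual targets in
as few turns as possible, never sharing a vertex and never swapping places along
an edge. Fioravantes, Knop, K\v{r}i\v{s}\v{t}an, Melissinos, Opler and Vu showed
that this problem is fixed-parameter tractable when parameterized by the distance
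to clique of the graph.

We give a short and self-contained proof of their theorem. It rests on the
observation that a swap at a vertex with at least nine true twins can always be
removed without lengthening a schedule of two or more turns. The algorithm is
then a single breadth-first search, and its correctness follows from two exchange
arguments. The dependence on the parameter also drops from triple to double
exponential.
\end{abstract}

\section{Introduction}

A fleet of robots in a warehouse must reach its destinations quickly and without
collisions~\cite{WDM08}. The standard abstraction of this task is \MAPF{}
(MAPF for short); see~\cite{Stern19} for its many variants. We consider the
variant in which every agent has its own target, two agents may not cross an edge
in opposite directions at once, and the objective is the \emph{makespan}, i.e.,
the number of turns.

The problem is NP-hard~\cite{Surynek10}, which has motivated the study of its
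parameterized complexity~\cite{EGK23,FKKMO24}. Sparse networks offer little help:
hardness persists on trees with nine internal vertices, on trees with eleven
leaves~\cite{FKKMOV25}, and on subdivided stars~\cite{Geft26}. Dense networks
behave better. The main result of Fioravantes et al.~\cite{FKKMOV25} is that MAPF
is fixed-parameter tractable parameterized by the \emph{distance to clique}, with
no restriction on the number of agents or on the makespan.

Their proof, the only one we know of, is long. It first solves the problem on
cliques and bounds the optimum makespan through a partially anonymous variant of
MAPF. It then selects agents and vertices by an iterative procedure, transfers
solutions to the resulting small instance, and solves that instance. Finally, it
reinserts the discarded agents using matchings and a case analysis of the last
two turns. Much of this effort goes into checking, at each stage, that no swap
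has appeared.

\subsection*{Our Contribution}

We reprove the theorem of~\cite{FKKMOV25}, with a better running time.

\begin{theorem}\label{thm:main}
\MAPF{} is in FPT parameterized by the distance to clique. More precisely, on an
$n$-vertex graph with distance to clique $d$, one can compute a feasible solution
of minimum makespan, or report that there is none, in time
$2^{2^{O(d)}}\cdot n^{O(1)}$.
\end{theorem}

The idea is to deal with swaps once, at the very start. We show that they need
not be forbidden at vertices having many twins (Lemma~\ref{lem:swaps}). A large
class of twins can therefore be treated as one location with a capacity. Agents
can then move among these locations in any way that respects the capacities, so
one agent can take over the route of another. This immediately bounds the number
of agents that we have to follow (Lemma~\ref{lem:agents}). We need no bound on
the makespan, no separate result for cliques, and no matchings to reinsert
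agents.

The proof also covers makespan two, which is set aside in~\cite{FKKMOV25} by an
appeal to matchings. That case does need an argument: when swaps are forbidden,
it is NP-complete on general graphs~\cite[Theorem~4]{FKKMO24}.

Several ingredients are not ours. From~\cite{FKKMOV25} we take the types of
vertices and agents, the idea of keeping few agents of each type while reserving
room for the others, and the final shortest-path computation. That paper also
uses local exchanges to repair swaps involving the discarded agents. Twin classes
are a standard tool~\cite{Lampis12,FKKMO24}, and MAPF with vertex capacities was
studied in~\cite{SKK19}. The exchange in Lemma~\ref{lem:swaps} is in the spirit
of the graph packing argument of Sauer and Spencer~\cite{SS78}. Exchanging the
remaining routes of two agents, as in Lemma~\ref{lem:agents}, is familiar from
anonymous MAPF~\cite{YL13} and appears in the makespan bound of~\cite{FKKMOV25}.
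Our contribution is Lemma~\ref{lem:swaps} and the short argument that it makes
possible. The proof does not rely on any result of these papers.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. For a vertex $v$ of a graph $G=(V,E)$, the set
$N[v]$ consists of $v$ and its neighbors. Two vertices $u,v$ are \emph{(true)
twins} if $N[u]=N[v]$. Throughout, $n=|V|$.

Given a set $A$ of agents, a \emph{placement} is an injective map $A\to V$. An
instance $\langle G,A,s_0,t,\ell\rangle$ of MAPF specifies an initial placement
$s_0$, a target placement $t$ and an integer $\ell$. A \emph{feasible solution}
of \emph{makespan} $m$ is a sequence of placements $s_0,s_1,\dots,s_m=t$ such
that, for every $i\in[m]$:
\begin{enumerate}
  \item $s_i(a)\in N[s_{i-1}(a)]$ for every $a\in A$, and
  \item there is no \emph{swap}, i.e., no two distinct agents $a,b$ satisfy
        $s_i(a)=s_{i-1}(b)$ and $s_i(b)=s_{i-1}(a)$.
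\end{enumerate}
We say that $s_i$ gives the positions at \emph{time} $i$, and that \emph{turn}
$i$ leads from time $i-1$ to time $i$. The question is whether some feasible
solution has makespan at most $\ell$. Since we compute the minimum makespan, we
omit $\ell$ from now on.

\paragraph{Parameterized Complexity.}
A problem is \emph{fixed-parameter tractable} (in FPT) for a parameter $d$ if an
instance $x$ can be solved in time $f(d)\cdot|x|^{O(1)}$ for a computable
function $f$; see~\cite{Cygan15}.

\paragraph{Structural Parameters.}
The \emph{distance to clique} $\dc(G)$ is the least number of vertices whose
deletion leaves a clique. An approximation suffices for us. Let $M$ be the set of
endpoints of a greedily chosen maximal matching in the complement of $G$. By
maximality, $Q=V\setminus M$ is a clique. Every deletion set contains an endpoint
of each edge of the matching, so $|M|\le 2\,\dc(G)$.

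\section{Algorithm for Centralized Networks}

This section contains the proof of Theorem~\ref{thm:main}. Fix an instance
$\mathcal I=\langle G,A,s_0,t\rangle$, let $d=\dc(G)$, and let $M$ and $Q$ be as
above. We first describe a coarser view of the instance.

\paragraph{Cells.}
Group the vertices of $Q$ according to their neighborhoods in $M$. Each group
with at least $10$ vertices is a \emph{large cell}. Every vertex of $G$ outside
the large cells forms a \emph{small cell} on its own. The cells partition $V$,
and their number $c$ satisfies
\[
  c\le |M|+9\cdot 2^{|M|}=2^{O(d)}.
\]
Let $L\subseteq Q$ be the union of the large cells. We write $\bar v$ for the
cell containing $v$. For a placement $s$, we write $\bar s$ for the map sending
each agent $a$ to the cell containing $s(a)$. Two cells are \emph{adjacent} if
they are equal or some edge joins them. Vertices in the same cell are twins and
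$L$ is a clique, which gives the following.

\begin{observation}\label{obs:cells}
For all $u,v\in V$, we have $v\in N[u]$ if and only if $\bar u$ and $\bar v$ are
adjacent. Any two large cells are adjacent.
\end{observation}

\paragraph{Plans.}
A plan records only the cell of each agent, and it may ignore some agents as long
as it leaves room for them in $L$. Formally, for $B\subseteq A$, a
\emph{$B$-layout} is a map $p$ from $B$ to the cells such that
\begin{itemize}
  \item[(L1)] every cell $C$ receives at most $|C|$ agents, and
  \item[(L2)] the large cells together receive at most $|L|-|A\setminus B|$
              agents.
\end{itemize}
For $B=A$, condition (L2) follows from (L1). A \emph{$B$-plan} of \emph{length}
$m$ is a sequence of $B$-layouts $p_0,\dots,p_m$ with $p_0=\bar s_0|_B$ and
$p_m=\bar t|_B$ such that, for every $i\in[m]$:
\begin{itemize}
  \item[(P1)] $p_{i-1}(a)$ and $p_i(a)$ are adjacent for every $a\in B$, and
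  \item[(P2)] there are no distinct $a,b\in B$ and \emph{small} cells $C,C'$ with
              $p_{i-1}(a)=p_i(b)=C$ and $p_{i-1}(b)=p_i(a)=C'$.
\end{itemize}
Note that a move from a large cell to a large cell always satisfies (P1) and
never takes part in a violation of (P2).

The proof has three steps.
\begin{enumerate}
  \item We show that, for $m\ge2$, a feasible solution of makespan $m$ exists if
        and only if an $A$-plan of length $m$ does.
  \item We select a set $A'$ of $O(c^3)$ agents and show that $A$-plans may be
        replaced by $A'$-plans.
  \item We find a shortest $A'$-plan by breadth-first search.
\end{enumerate}
Together, they give the main result.

\begin{maintheorem}[restated]
\MAPF{} is in FPT parameterized by the distance to clique $d$. A feasible
solution of minimum makespan can be computed, or shown not to exist, in time
$2^{2^{O(d)}}\cdot n^{O(1)}$.
\end{maintheorem}

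\subsection{Step 1: Removing Swaps}

\begin{lemma}\label{lem:swaps}
Let $m\ge 2$. The instance $\mathcal I$ has a feasible solution of makespan $m$
if and only if there is an $A$-plan of length $m$. Given the plan, the solution
can be computed in time polynomial in $n$ and $m$.
\end{lemma}

\begin{proof}
If $s_0,\dots,s_m$ is a feasible solution, then $\bar s_0,\dots,\bar s_m$ is an
$A$-plan. Indeed, small cells are single vertices, so a violation of (P2) would
be a swap.

Conversely, let $p_0,\dots,p_m$ be an $A$-plan. A \emph{realization} is a
sequence of placements $s_0,s_1,\dots,s_m=t$ with $\bar s_i=p_i$ for all $i$. By
(L1), we obtain one by assigning distinct vertices within each cell arbitrarily
at the times $1,\dots,m-1$. By (P1) and Observation~\ref{obs:cells}, every
realization without swaps is a feasible solution.

Given a realization and $i\in[m]$, let $D_i$ be the digraph on $V$ with an arc
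$s_{i-1}(a)\to s_i(a)$ for each agent $a$; a waiting agent contributes a loop.
All in-degrees and out-degrees are at most one, and the swaps in turn $i$ are
exactly the directed cycles of length two in $D_i$. Call a directed cycle
\emph{short} if it has length one or two. We show that, as long as there is a
swap, we can decrease the total number of short cycles in $D_1,\dots,D_m$. This
number is at most $mn$, so the lemma will follow.

Suppose that $D_i$ has a cycle of length two. By (P2), some vertex $u$ of this
cycle lies in a large cell $C$. Since $m\ge2$, there is a time
$j\in\{i-1,i\}$ with $0<j<m$. Then $D_i$ is one of $D_j$ and $D_{j+1}$. In each
of these two digraphs, at most four vertices other than $u$ have a directed path
of length at most two to or from $u$. As $|C|\ge10$, we can choose
$v\in C\setminus\{u\}$ such that
\begin{equation}\label{eq:far}
  \text{neither $D_j$ nor $D_{j+1}$ has a directed path of length at most two
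  between $u$ and $v$.}\tag{$*$}
\end{equation}
Modify $s_j$ by exchanging the contents of $u$ and $v$, where $v$ may be empty.
The result is again a realization. In $D_j$, the arcs entering $u$ and $v$ (where
present) now enter $v$ and $u$, respectively. In $D_{j+1}$, the same happens to
the arcs leaving $u$ and $v$. The other digraphs do not change.

\begin{claim}
Let $D$ be $D_j$ or $D_{j+1}$, and let $D'$ be the same digraph after the
modification. Then $D'$ has at most as many short cycles as $D$, and strictly
fewer if $u$ lies on a short cycle of $D$.
\end{claim}

\begin{proofclaim}
The two cases differ only by reversing all arcs, so let $D=D_{j+1}$. The short
cycles that avoid $u$ and $v$ are the same in $D$ and $D'$.

No short cycle of $D'$ contains $u$ but not $v$. Indeed, a loop $u\to u$ or a
cycle $u\to w\to u$ with $w\ne v$ in $D'$ would come from a path $v\to u$ or
$v\to w\to u$ in $D$, contradicting~\eqref{eq:far}. Symmetrically, no short cycle
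of $D'$ contains $v$ but not $u$.

Hence the only short cycle of $D'$ that can meet $\{u,v\}$ is $u\to v\to u$. If
it is absent, then all short cycles of $D$ through $u$ or $v$ are lost and none
is gained. If it is present, then $D$ has loops at both $u$ and $v$, so two short
cycles are replaced by one.
\end{proofclaim}

Since $u$ lies on a short cycle of $D_i$, the total number of short cycles
decreases, as required.
\end{proof}

\subsection{Step 2: Discarding Agents}

The \emph{type} of an agent $a$ is the pair of cells $(\bar s_0(a),\bar t(a))$.
Form $A'$ by choosing $3c+1$ agents of each type arbitrarily, or all of them if
there are fewer. Then $|A'|\le c^2(3c+1)$. An agent outside $A'$ shares its type
with other agents. Since $s_0$ and $t$ are injective, such an agent both starts
and ends in a large cell.

\begin{lemma}\label{lem:agents}
Let $m\ge2$. There is an $A$-plan of length $m$ if and only if there is an
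$A'$-plan of length $m$. Given the latter, the former can be computed in time
polynomial in $n$ and $m$.
\end{lemma}

\begin{proof}
Consider first an $A'$-plan. At times $0$ and $m$, put the agents of
$A\setminus A'$ in their initial and target cells. At every other time, (L2)
leaves at least $|A\setminus A'|$ unused places in the large cells, and we put
these agents there arbitrarily. They move only among large cells, so we obtain an
$A$-plan.

For the other direction, let $x_i$ denote the number of agents of $A\setminus A'$
that a given $A$-plan puts in small cells at time $i$. Among the $A$-plans of
length $m$, take one for which $(x_0,\dots,x_m)$ is lexicographically smallest.
If every $x_i$ is zero, then the agents of $A\setminus A'$ always take up
$|A\setminus A'|$ of the $|L|$ places in the large cells. Deleting them thus
leaves an $A'$-plan, and we are done.

Otherwise, let $i$ be the first time with $x_i>0$, and let $a\notin A'$ be an
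agent in a small cell at time~$i$. Then $i\ge1$, and $a$ is in large cells at all
earlier times. Let $J=\{i-2,i-1,i\}\setminus\{-1\}$. At any one time, at most $c$
agents are in small cells. Since $A'$ contains $3c+1$ agents of the same type as
$a$, one of them, say $b$, is in large cells at all times in $J$. Exchange the
cells of $a$ and $b$ at all times from $i-1$ to $m$. The result is an $A$-plan:
\begin{itemize}
  \item The number of agents in each cell at each time is unchanged. The first
        and last layouts are also unchanged, because $a$ and $b$ have the same
        type.
  \item In every turn other than turn $i-1$, the same moves are made as before,
        possibly with the roles of $a$ and $b$ exchanged.
  \item Turn $i-1$ exists only if $i\ge2$. In this turn, each of $a$ and $b$
        moves from a large cell to a large cell, since both were in large cells
        at times $i-2$ and $i-1$.
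\end{itemize}
In the new plan, $a$ is in large cells at all times up to and including $i$. As
$b\in A'$, the values $x_0,\dots,x_{i-1}$ are still zero, while $x_i$ has
decreased by one. This contradicts the choice of the plan.
\end{proof}

\subsection{Step 3: Finding a Shortest Plan}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first test directly whether $\mathcal I$ has a feasible solution of makespan
$0$ or $1$, as in each case there is only one candidate. Assume that it has none.

Compute the cells and the set $A'$ in polynomial time. Let $H$ be the graph whose
vertices are the $A'$-layouts, with two of them joined if they satisfy (P1) and
(P2) as consecutive layouts. Every vertex of $H$ has a loop. The maps
$\bar s_0|_{A'}$ and $\bar t|_{A'}$ are vertices of $H$, because $s_0$ and $t$
are injective and send $A\setminus A'$ into $L$. The $A'$-plans are exactly the
walks from $\bar s_0|_{A'}$ to $\bar t|_{A'}$. Moreover,
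\[
  |V(H)|\le c^{|A'|}\le c^{\,c^2(3c+1)}=2^{2^{O(d)}},
\]
so we can build $H$ and run a breadth-first search on it within the claimed time.

If there is no such walk, then $\mathcal I$ has no feasible solution, by
Lemmas~\ref{lem:swaps} and~\ref{lem:agents}. Otherwise, use the loops to extend a
shortest walk to length at least two, if necessary. This gives an $A'$-plan whose
length $m$ is minimum subject to $m\ge2$. By the same two lemmas, $m$ is the
minimum makespan of $\mathcal I$, and the plan can be converted into a feasible
solution of makespan $m$ in time polynomial in $n$ and $m$. Since
$m\le\max\{2,|V(H)|\}$, the total running time is
$2^{2^{O(d)}}\cdot n^{O(1)}$.
\end{proof}

\section{Conclusion}

We have shown that the tractability of MAPF on graphs close to a clique comes
down to two facts: swaps at vertices with many twins can be removed, and a few
agents of each type can make all the visits to the remaining vertices. If swaps
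are allowed, the same algorithm works after dropping (P2), and
Lemma~\ref{lem:swaps} becomes immediate. Our running time is double exponential
because there may be exponentially many cells. We leave open whether time
$2^{d^{O(1)}}\cdot n^{O(1)}$ is achievable, and whether the problem admits a
polynomial kernel for this parameter.

\begin{thebibliography}{12}

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{EGK23}
E.~Eiben, R.~Ganian, and I.~Kanj.
The parameterized complexity of coordinated motion planning.
In \emph{Proc.\ SoCG}, 2023.

\bibitem{FKKMO24}
F.~Fioravantes, D.~Knop, J.~M. K\v{r}i\v{s}\v{t}an, N.~Melissinos, and M.~Opler.
Exact algorithms and lowerbounds for multiagent path finding: Power of treelike
topology. In \emph{Proc.\ AAAI}, pages 17380--17388, 2024.
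Theorem numbers refer to arXiv:2312.09646.

\bibitem{FKKMOV25}
F.~Fioravantes, D.~Knop, J.~M. K\v{r}i\v{s}\v{t}an, N.~Melissinos, M.~Opler, and
T.~A. Vu.
Solving multiagent path finding on highly centralized networks.
In \emph{Proc.\ AAAI}, 2025. Full version: arXiv:2412.09433.

\bibitem{Geft26}
T.~Geft.
Hardness of multi-agent path finding on trees: A unified approach.
In \emph{Proc.\ ESA}, 2026. arXiv:2606.06686.

\bibitem{Lampis12}
M.~Lampis.
Algorithmic meta-theorems for restrictions of treewidth.
\emph{Algorithmica}, 64(1):19--37, 2012.

\bibitem{SS78}
N.~Sauer and J.~Spencer.
Edge disjoint placement of graphs.
\emph{Journal of Combinatorial Theory, Series B}, 25:295--302, 1978.

\bibitem{Stern19}
R.~Stern et al.
Multi-agent pathfinding: Definitions, variants, and benchmarks.
In \emph{Proc.\ SoCS}, 2019. arXiv:1906.08291.

\bibitem{Surynek10}
P.~Surynek.
An optimization variant of multi-robot path planning is intractable.
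In \emph{Proc.\ AAAI}, 2010.

\bibitem{SKK19}
P.~Surynek, T.~K.~S. Kumar, and S.~Koenig.
Multi-agent path finding with capacity constraints.
arXiv:1907.12648, 2019.

\bibitem{WDM08}
P.~R. Wurman, R.~D'Andrea, and M.~Mountz.
Coordinating hundreds of cooperative, autonomous vehicles in warehouses.
\emph{AI Magazine}, 29(1), 2008.

\bibitem{YL13}
J.~Yu and S.~M. LaValle.
Multi-agent path planning and network flow.
In \emph{Algorithmic Foundations of Robotics X}. Springer, 2013.

\end{thebibliography}

\end{document}
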